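\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tCox}{Theorem~\ref{t:cox}}
\newtheorem*{tSimp}{Theorem~\ref{t:simp}}
\newtheorem*{tForest}{Theorem~\ref{t:forest}}
\newtheorem*{tD}{Theorem~\ref{t:D}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{s}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\arr}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
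\newcommand{\f}{\mathfrak f}
\newcommand{\st}{\mathfrak s}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\X}{\mathrm X}
\newcommand{\Y}{\mathrm Y}
\newcommand{\Z}{\mathrm Z}
\newcommand{\rmH}{\mathrm H}
\newcommand{\tH}{\mathtt H}
\newcommand{\tE}{\mathtt E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The polytope algebra of Coxeter and simplicial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastidas showed that excedances count the composition factors of the polytope algebra of generalized permutahedra of types A and B, viewed as a module over the Tits algebra. We extend his theorem to every finite Coxeter group by means of a uniformly defined excedance statistic. We also give a counting formula for every simplicial arrangement, and show that for general arrangements the multiplicities are not determined by the Tits algebra. We construct an eigenbasis indexed by the group in every type, and prove Bastidas's conjecture on the eigenbasis indexed by increasing forests. Finally, we find signed Minkowski generators for type D generalized permutahedra with the least possible number of full-dimensional members, which is $2^{d-1}-d$.
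\end{abstract}
\maketitle

\section{Introduction}

The deformations of the zonotope $\z$ of a hyperplane arrangement $\arr$ generate a graded subalgebra $\Pi(\z)=\bigoplus_r\Xi_r(\z)$ of McMullen's polytope algebra~\cite{McM89,McM93}. Bastidas~\cite{Bas} made it a module over the Tits algebra of $\arr$. The simple modules of the Tits algebra are indexed by the flats $\X$, and $\eta_\X(\Xi_r(\z))$ denotes their multiplicities in $\Xi_r(\z)$. For the reflection arrangements of types A and B, he proved with generating functions that this multiplicity counts the (signed) permutations with fixed space $\X$ and $r$ excedances \cite[Theorems 5.1 and 6.1]{Bas}. He left three problems open: to find the notion of excedance that extends this to other Coxeter groups, to prove that certain elements indexed by increasing forests are an eigenbasis in type A, and to find good signed Minkowski generators in type~D \cite[Conjecture 5.7 and Section 8]{Bas}. We solve all three.

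The closest later work is by Bastidas, Hohlweg and Saliola~\cite{BHS}, who study the \emph{primitive Eulerian polynomial} $P_\arr(z)$. For a simplicial arrangement with minimum flat $\bot$, it equals $\sum_r\eta_\bot(\Xi_r(\z))z^r$, and they identify it with the reversed $h$-polynomial of the complex of faces in a generic halfspace. If $\arr$ is also \emph{sharp} (no chamber has an obtuse dihedral angle) and the base chamber is suitably chosen, they show that it counts the chambers in that halfspace by descents. This applies to reflection arrangements, but it does not give a statistic on the group elements with a prescribed fixed space.

Let $W$ be a finite reflection group, and let $\supp(w)$ be the fixed space of $w\in W$. Choose a generic vector $v$ in the fundamental chamber. Let $\Phi(w)$ be the chamber that contains
\[
t\,wv+t^2w^2v+t^3w^3v+\cdots
\]
for $t$ slightly smaller than $1$, and let $\exc_W(w)$ be the number of descents of $\Phi(w)$. For the symmetric group and a suitable $v$, the map $\Phi$ is a form of Foata's fundamental transformation and $\exc_W$ is the usual number of excedances.

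\begin{tCox}
For every finite reflection group $W$, every flat $\X$ of its arrangement and every $r$,
\[
\eta_\X(\Xi_r(\z))=\big|\{w\in W:\supp(w)=\X,\ \exc_W(w)=r\}\big|.
\]
\end{tCox}

A counting formula exists even without a group and without sharpness. Reading~\cite{Rea} attaches to each chamber $C$ of a simplicial arrangement a cone $\psi(C)$, the intersection of its lower shards. Write $\supp_v(K)$ for the smallest flat containing the point of a cone $K$ nearest to $v$.

\begin{tSimp}
For every simplicial arrangement, every base chamber and every generic $v$,
\[
\eta_\X(\Xi_r(\z))=\big|\{\text{chambers }C:\supp_v(\psi(C))=\X,\ \des(C)=r\}\big|.
\]
\end{tSimp}

In particular, $P_\arr(z)$ is a descent enumerator for every simplicial arrangement (Corollary~\ref{c:prim}). No combinatorial formula covers all arrangements: two arrangements with isomorphic monoids of faces can have different multiplicities (Proposition~\ref{p:conic}).

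We then lift Theorem~\ref{t:cox} to an explicit eigenbasis of $\Pi(\z)$ indexed by $W$ (Theorem~\ref{t:basis}). In type A, Bastidas proposed a different family of elements $x_\sigma$, built from simplices. He proved that they form a basis in the two extreme degrees and checked the cases $d\le4$. We prove the full conjecture.

\begin{tForest}
For all $d$, $\X$ and $r$, the elements $x_\sigma$ with $\sigma\in\frakS_d$, $\supp(\sigma)=\X$ and $\exc(\sigma)=r$ form a basis of $\Xi_r(\pi_d)\cdot\tE_\X$, where $\pi_d$ is the permutahedron and $\tE_\X$ is the Eulerian idempotent.
\end{tForest}

The problem of finding signed Minkowski generators beyond type A~\cite{ABD} was raised in~\cite{ACEP}. Several solutions are known in type B; see \cite{BC,Bas,EFLS} and the references there. In type D we use simplices $\Delta_S$ and polytopes $\q_{K,T}$, all spanned by vertices of the cross-polytope.

\begin{tD}
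The simplices $\Delta_S$ with $S$ special and the polytopes $\q_{K,T}$ with $|T|\ge3$ odd form a signed Minkowski basis for type D generalized permutahedra in $\RR^d$. Exactly $2^{d-1}-d$ of them are full-dimensional, and no generating family has fewer full-dimensional members.
\end{tD}

Section~\ref{s:simp} treats simplicial arrangements and Section~\ref{s:cox} treats Coxeter groups. The two eigenbases are in Section~\ref{s:bases}, and the type D generators are in Section~\ref{s:D}. Section~\ref{s:final} lists what remains open.

\subsection{Preliminaries}

We follow the notation of~\cite{Bas}; see~\cite{AM} for background. Let $\arr$ be a linear arrangement in a Euclidean space $V$. Flats are ordered by inclusion, faces are closed, $O$ is the central face, and $\supp(F)$ is the span of a face $F$. For a flat $\X$, let $\arr_\X$ consist of the hyperplanes containing $\X$, and let $\arr^\X$ be the arrangement induced on $\X$. Each chamber $C$ of $\arr$ lies in a unique chamber $C_\X$ of $\arr_\X$. Given a base chamber $B$, a \textbf{descent wall} of $C$ is a wall separating $C$ from $B$, and $\des(C)$ is their number. The base chamber of $\arr_\X$ is always $B_\X$.

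Choose normal vectors $n_\rmH$ and put $\z_\X=\sum_{\rmH\in\arr_\X}\Conv\{0,n_\rmH\}$ and $\z=\z_\bot$. For a polytope $\p$, the graded real algebra $\Pi(\p)$ is generated by the classes $[\q]$ of polytopes whose normal fan coarsens that of $\p$, with $[\q][\q']=[\q+\q']$. It vanishes in degrees above $\dim\p$. The classes $\log[\q]$ span $\Xi_1(\p)$. Support functions identify $\Xi_1(\p)$ with the continuous functions that are linear on each normal cone of $\p$, modulo linear functions. If $\p$ is simple, then $\dim\Xi_r(\p)=h_r(\p)$ \cite[Theorem 6.1]{McM93}, so $\dim\Pi(\p)$ is the number of vertices. For simplicial $\arr$, computing $h_r$ with a linear functional in the interior of $B$ gives
\begin{equation}\label{eq:h}
\dim\Xi_r(\z_\X)=\big|\{\text{chambers of $\arr_\X$ with $r$ descents}\}\big|.
\end{equation}

Let $\q_u$ be the face of $\q$ maximized in direction $u$. The rule $[\q]\mapsto[\q_u]$ defines a graded algebra endomorphism $\partial_u$. The basis element $\tH_F$ of the Tits algebra acts on $\Pi(\z)$, on the right, as $\partial_u$ for any $u$ in the relative interior of $F$ \cite[Theorem 4.3]{Bas}. The face $(\z_\Y)_u$ is a translate of $\z_{\Y\vee\supp(F)}$. Hence
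\begin{equation}\label{eq:act}
\Pi(\z_\Y)\cdot\tH_F\subseteq\Pi(\z_{\Y\vee\supp(F)})\subseteq\Pi(\z_\Y),
\quad\text{and $\tH_F$ fixes $\Pi(\z_{\supp(F)})$ pointwise.}
\end{equation}

An \textbf{Eulerian family} is a complete system of orthogonal idempotents $\tE_\X=\sum_{\supp(F)\ge\X}a^F\tH_F$, indexed by flats, with $\sum_{\supp(F)=\X}a^F=1$. The elements of $\Xi_r(\z)\cdot\tE_\X$ are simultaneous eigenvectors for positive dilations and for the characteristic elements $\sum_\Y t^{\dim\Y}\tE_\Y$. This space has dimension $\eta_\X(\Xi_r(\z))$, and by \cite[Section 4.1]{Bas},
\begin{equation}\label{eq:eta}
\dim\Xi_r(\z_\X)=\sum_{\Y\ge\X}\eta_\Y(\Xi_r(\z))\qquad\text{for every flat }\X.
\end{equation}
By M\"obius inversion, these equations determine the multiplicities.

\section{The module of a simplicial arrangement}\label{s:simp}

\subsection{Nearest points}

Given $v\in V$, let $p_\X$ be its orthogonal projection onto the flat $\X$. We call $v$ \textbf{generic} if, for every $\X$, the smallest flat containing $p_\X$ is $\X$. This excludes finitely many hyperplanes. Fix a generic $v$.

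Let $K$ be an intersection of closed halfspaces bounded by hyperplanes of $\arr$. Let $p(K)$ be the point of $K$ nearest to $v$, and let $\supp_v(K)$ be the smallest flat containing $p(K)$. If $\X$ is the span of the smallest face of $K$ containing $p(K)$, then $p(K)=p_\X$. Therefore $\supp_v(K)=\X$.

Sorting chambers by their nearest face is an idea of Drton and Klivans~\cite{DK}, developed in~\cite{Kab,KS}. We need it in the following form.

\begin{lemma}\label{l:loc}
Let $\X\le\Y$ be flats, let $\cS\subseteq\arr^\Y$, and let $\cS_\X$ consist of the members of $\cS$ containing $\X$. Send a chamber $K$ of $\cS$ to the chamber $K'$ of $\cS_\X$ containing it. This is a bijection from $\{K:\supp_v(K)\ge\X\}$ to the chambers of $\cS_\X$. Corresponding chambers have the same nearest point and coincide in a neighborhood of it.
\end{lemma}

\begin{proof}
Suppose $\supp_v(K)\ge\X$. A member of $\cS$ through $p(K)$ is a flat of $\arr$, so it contains $\X$. Thus $K$ and $K'$ coincide near $p(K)$, and $p(K')=p(K)$ by convexity. In particular $K'$ determines $K$. Conversely, let $K'$ be any chamber of $\cS_\X$. All its faces contain $\X$, so $\supp_v(K')\ge\X$. A chamber $K\subseteq K'$ of $\cS$ containing $p(K')$ has $p(K)=p(K')$, and hence $\supp_v(K)\ge\X$.
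\end{proof}

\subsection{Shards and multiplicities}

Let $\arr$ be simplicial and let $B$ be any base chamber. A \textbf{cut} of a hyperplane $\rmH$ is a flat $\Z\subset\rmH$ of codimension $2$ such that $\rmH$ is not a wall of $B_\Z$. The cuts form an arrangement in $\rmH$, whose chambers are the \textbf{shards} of $\rmH$. Each facet of a chamber $C$ lies in a unique shard. Let $\psi(C)$ be the intersection of these shards over the descent walls of $C$, with $\psi(B)=V$. Reading \cite[Proposition 4.7]{Rea} proved that $\psi$ is a bijection from the chambers to the set of all intersections of shards, and that $\codim\psi(C)=\des(C)$.

\begin{theorem}\label{t:simp}
For every simplicial arrangement, every base chamber and every generic $v$,
\[
\eta_\X(\Xi_r(\z))=\big|\{\text{chambers }C:\supp_v(\psi(C))=\X,\ \des(C)=r\}\big|.
\]
\end{theorem}

The proof groups the shard intersections by their span. Let $\Y$ be a flat and let $\rmH_1,\dots,\rmH_r$ be the walls of $B_\Y$, so that $\Y=\bigcap_i\rmH_i$. No cut $\Z$ of $\rmH_i$ contains $\Y$. Indeed, if $\Y\subseteq\Z\subset\rmH_i$, then $B_\Y\subseteq B_\Z$ and $\rmH_i$ is a wall of $B_\Z$. Hence
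\[
\cS^\Y=\{\Y\cap\Z:\Z\text{ is a cut of some }\rmH_i\}
\]
is a subarrangement of $\arr^\Y$.

\begin{lemma}\label{l:shard}
The shard intersections with span $\Y$ are the chambers of $\cS^\Y$.
\end{lemma}

\begin{proof}
By construction, the chambers of $\cS^\Y$ are the cones $\Sigma_1\cap\dots\cap\Sigma_r$ that span $\Y$, where $\Sigma_i$ is a shard of $\rmH_i$. By Reading's theorem, any shard intersection with span $\Y$ is $\psi(C)$ for a chamber $C$ whose descent walls intersect in $\Y$. Since $C$ is simplicial, these are exactly the walls of $C_\Y$. They all separate $C_\Y$ from $B$, so $C_\Y=-B_\Y$. Thus they are $\rmH_1,\dots,\rmH_r$, and $\psi(C)$ has the form above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simp}]
The arrangement $\arr_\X$ is simplicial and its flats are the $\Y\ge\X$. The cuts of a hyperplane in $\arr_\X$ are those of its cuts in $\arr$ that contain $\X$. So for $\arr_\X$ the role of $\cS^\Y$ is played by $(\cS^\Y)_\X$. Apply \eqref{eq:h}, Reading's theorem and Lemma~\ref{l:shard} to $\arr_\X$ to get
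\[
\dim\Xi_r(\z_\X)=\sum_{\Y\ge\X,\ \codim\Y=r}\big|\{\text{chambers of }(\cS^\Y)_\X\}\big|.
\]
By Lemma~\ref{l:loc}, the term of $\Y$ counts the chambers $K$ of $\cS^\Y$ with $\supp_v(K)\ge\X$. There are no such chambers when $\Y\not\ge\X$. Now Lemma~\ref{l:shard} and Reading's theorem for $\arr$ give
\[
\dim\Xi_r(\z_\X)=\big|\{C:\supp_v(\psi(C))\ge\X,\ \des(C)=r\}\big|.
\]
The theorem follows by comparison with~\eqref{eq:eta}.
\end{proof}

A closed halfspace is \emph{generic} if its boundary contains $\bot$ and no other flat.

\begin{corollary}\label{c:prim}
For every simplicial arrangement, base chamber and generic halfspace $\mathsf h$,
\[
P_\arr(z)=\sum_{C:\ \psi(C)\subseteq\mathsf h}z^{\des(C)}.
\]
\end{corollary}

\begin{proof}
We may assume $\bot=\{0\}$. Write $\mathsf h=\{x:\ip xv\le0\}$. A small perturbation makes $v$ generic without changing which faces lie in $\mathsf h$. Then $p(K)=0$ if and only if $K\subseteq\mathsf h$.
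\end{proof}

\subsection{Non-simplicial arrangements}

The arrangements below are of the kind introduced by Ziegler~\cite{Zie} to study logarithmic forms; see also~\cite{DS}. The last step of the proof is the classical computation of the stresses of $K_{3,3}$~\cite{BR}.

\begin{proposition}\label{p:conic}
There are two arrangements of nine planes in $\RR^3$ with isomorphic monoids of faces and different values of $\sum_\X\eta_\X(\Xi_1(\z))=\dim\Xi_1(\z)$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,a_3,b_1,b_2,b_3\in\RR^3$ represent distinct points of a smooth conic, and take the planes with normals $n_{ij}=a_i\times b_j$. Choose the points so that no three chords forming a perfect matching are concurrent; given five points, this excludes finitely many positions of the sixth. The only lines on three planes are then spanned by the $a_i$ and the $b_j$. The second arrangement is obtained by moving one point slightly off the conic. This preserves the signs of all determinants of three normals, hence the oriented matroid and the monoid of faces.

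For both arrangements, $\Xi_1(\z)$ is the space of real weights on the edges of $\z$ such that every facet closes up when its edges are scaled by their weights. (The weights record the jumps of the gradient of a piecewise linear function.) Orient the facet boundaries counterclockwise. If $\rmH$ contains the outer normal $u$ of a facet, that facet has one edge equal to $n_\rmH$ and one equal to $-n_\rmH$. Let $\gamma(u,\rmH)$ be the weight of the first minus that of the second. Then
\[
\sum_\rmH\gamma(u,\rmH)\,n_\rmH=0\ \text{ for each }u,\qquad\sum_u\gamma(u,\rmH)=0\ \text{ for each }\rmH.
\]
Every solution $\gamma$ comes from weights, unique up to adding a constant on each of the nine zones. The first equation forces $\gamma(u,\cdot)=0$ on parallelograms. On each of the twelve hexagons it confines $\gamma(u,\cdot)$ to a line $R_u=R_{-u}$ in $\RR^9$. Therefore
\[
\dim\Xi_1(\z)=9+12-\dim\sum_uR_u=15+\kappa,\qquad
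\kappa=\dim\Big(\bigoplus_iR_{a_i}\cap\bigoplus_jR_{b_j}\Big).
\]
Let $P$ and $Q$ be the invertible matrices with columns $a_i$ and $b_j$. The intersection consists of the matrices $c=(c_{ij})$ with $Qc^{\mathsf T}=PD$ and $Pc=QD'$ for some diagonal $D$ and $D'$. Such a $c$ exists, and is then unique, exactly when $PDP^{\mathsf T}=QD'Q^{\mathsf T}$. So $\kappa>0$ if and only if the six symmetric matrices $a_ia_i^{\mathsf T}$, $b_jb_j^{\mathsf T}$ are linearly dependent, that is, if and only if the six points lie on a conic.
\end{proof}

\section{The module of Coxeter generalized permutahedra}\label{s:cox}

\subsection{The fundamental transformation}

Let $W\subset O(V)$ be a finite reflection group with arrangement $\arr$. Fix a generic $v$ and let $B$ be the chamber containing it. For $w\in W$ and $0<t<1$, the vector $y=y_t(w)=\sum_{k\ge1}t^kw^kv$ satisfies
\begin{equation}\label{eq:y}
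w^{-1}y=t(v+y).
\end{equation}
For a root $\alpha$, the function $\ip{\alpha}{y_t(w)}$ is rational in $t$. It is nonzero because its linear coefficient is $\ip{\alpha}{wv}\ne0$. So for all $t$ close to $1$, the vector $y_t(w)$ lies in the interior of one chamber $\Phi(w)$. We define the number of \textbf{$W$-excedances} of $w$ by $\exc_W(w)=\des(\Phi(w))$.

\begin{theorem}\label{t:cox}
For every finite reflection group $W$, every flat $\X$ of its arrangement and every $r$,
\[
\eta_\X(\Xi_r(\z))=\big|\{w\in W:\supp(w)=\X,\ \exc_W(w)=r\}\big|.
\]
\end{theorem}

We use two standard facts about a chamber $C$ with inward wall normals $\alpha_i$ \cite[Chapter 1]{Hum}. First, $\ip{\alpha_i}{\alpha_j}\le0$ for $i\ne j$. Second, for $x\in C$ and $g\in W$, the vector $x-gx$ is a nonnegative combination of the $\alpha_i$. In particular,
\begin{equation}\label{eq:dom}
\ip{gx}{x'}\le\ip{x}{x'}\qquad\text{for all }x,x'\in C,\ g\in W.
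\end{equation}

The next lemma is inspired by Waldspurger's tiling of the root cone by the images of the open chamber under the maps $1-w$ \cite{Wal}; see also~\cite{BZ}. Its first assertion is a linear analog of Meinrenken's deformed tilings \cite[Theorem 1.3]{Mei}.

\begin{lemma}\label{l:foata}
The map $\Phi$ is a bijection from $W$ to the chambers, and $\supp_v(\Phi(w))=\supp(w)$.
\end{lemma}

\begin{proof}
Suppose $\Phi(w)=\Phi(w')$. Take $t$ close to $1$, and put $y=y_t(w)$ and $y'=y_t(w')$. By \eqref{eq:dom} and \eqref{eq:y},
\[
\|y-y'\|\le\|w^{-1}y-w'^{-1}y'\|=t\,\|y-y'\|.
\]
Thus $y=y'$ and $w^{-1}y=w'^{-1}y$. Since $y$ lies on no reflecting hyperplane, $w=w'$. There are $|W|$ chambers, so $\Phi$ is bijective.

Let $\X=\supp(w)$ and $C=\Phi(w)$. Since $1-w$ is invertible on $\X^\perp$, we have $(1-t)y\to p_\X$ as $t\to1$. Hence $p_\X\in C$. By \eqref{eq:y} and \eqref{eq:dom}, every $x\in C$ satisfies
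\[
\ip{tv-(1-t)y}{x}=\ip{w^{-1}y-y}{x}\le0.
\]
In the limit, $\ip{v-p_\X}{x}\le0=\ip{v-p_\X}{p_\X}$. This says that $p(C)=p_\X$, so $\supp_v(C)=\X$.
\end{proof}

\begin{lemma}\label{l:des}
If $C$ is a chamber with $\supp_v(C)\ge\X$, then $C$ and $C_\X$ have the same descent walls.
\end{lemma}

\begin{proof}
Let $p=p(C)$. Then $v-p=-\sum_jc_j\alpha_j$ with $c_j\ge0$, where the sum is over the walls through $p$. For any other wall, $\ip{\alpha_i}{v}\ge\ip{\alpha_i}{p}>0$. So every descent wall of $C$ contains $p(C)$. The same argument applies to $C_\X$, because $\arr_\X$ is a reflection arrangement. By Lemma~\ref{l:loc}, the two chambers have the same nearest point and coincide near it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cox}]
By \eqref{eq:h} and Lemmas~\ref{l:loc} and~\ref{l:des}, $\dim\Xi_r(\z_\X)$ counts the chambers $C$ of $\arr$ with $\supp_v(C)\ge\X$ and $\des(C)=r$. By Lemma~\ref{l:foata}, it counts the $w\in W$ with $\supp(w)\ge\X$ and $\exc_W(w)=r$. Now compare with~\eqref{eq:eta}.
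\end{proof}

The count of chambers in this proof is essentially \cite[Theorem A]{BHS}. The new step is the passage from chambers to group elements.

\subsection{The classical types}

Let $W$ be of type A, B or D, acting on $\RR^d$ by $we_i=e_{w(i)}$. We write $\bar i=-i$, $e_{\bar i}=-e_i$ and $x_{\bar i}=-x_i$. Take $v=(N,N^2,\dots,N^d)$ with $N=d+2$. A cycle of $w$ on $[\pm d]$ is \emph{balanced} if it is closed under negation. The other cycles come in opposite pairs. Form a word $u_1\cdots u_d$ as follows.
\begin{enumerate}
\item For each $i$ in a balanced cycle, say of length $2\ell$, compute $v_{w^{-1}(i)}+\dots+v_{w^{-\ell}(i)}$. List the $i$ for which this sum is positive, in increasing order of the sum.
\item From each opposite pair, take the cycle whose entry $m$ of largest absolute value is positive, and write it as $m,w^{-1}(m),w^{-2}(m),\dots$. Append these words in increasing order of $m$.
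\end{enumerate}

\begin{proposition}\label{p:classical}
The vector $v$ is generic. The number $\exc_W(w)$ equals $|\{i:u_i>u_{i+1}\}|$, increased by one in type B if $u_1<0$, and in type D if $u_1+u_2<0$. In type A it equals $\exc(w)=|\{i:w(i)>i\}|$.
\end{proposition}

\begin{proof}
Let $S\subset[\pm d]$ contain no pair $i,\bar i$, and suppose its entry of largest absolute value is $m>0$. Then the average of the $v_i$ over $S$ lies in $(N^{m-1},N^m]$. The coordinates of $p_\X$ are the averages over the blocks of the signed partition $\X$. Distinct blocks thus have distinct averages, and $v$ is generic.

The coordinates of $y_t(w)$ are $y_i=\sum_{k\ge1}t^kv_{w^{-k}(i)}$. Let $t\to1$. On a balanced cycle, $y_i$ tends to half the sum in (1). These sums are distinct and nonzero, being different signed sums of powers of $N$. On a cycle chosen in (2), $(1-t)y_i$ tends to the average $a\in(N^{m-1},N^m]$ of $v$ over the cycle. Moreover $y_{w(i)}-y_i=tv_i-(1-t)y_i$ tends to $v_i-a$, which is negative for $i\ne m$. Hence $0<y_{u_1}<\dots<y_{u_d}$ for $t$ close to $1$. The inward normals of $\Phi(w)$ are the $e_{u_{i+1}}-e_{u_i}$, together with $e_{u_1}$ in type B and $e_{u_1}+e_{u_2}$ in type D. Pairing them with $v$ gives the formula.

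In type A there is no descent between consecutive cycles. The adjacent pairs within a cycle are $(w(i),i)$ for $i\ne m$, and $m$ is not an excedance. So the descents of the word correspond to the excedances of $w$.
\end{proof}

\begin{example}
Write $[a\,b]$ for the cycle $(a\,b\,\bar a\,\bar b)$ and $[c]$ for $(c\,\bar c)$. The group $D_3$ has six elements with fixed space $\{0\}$:
\[
\begin{array}{c|cccccc}
w&[1][3\,2]&[1][2\,3]&[2][3\,1]&[2][1\,3]&[1\,2][3]&[2\,1][3]\\\hline
\rule{0pt}{2.5ex}\text{word}&\bar12\bar3&\bar1\bar3\bar2&\bar21\bar3&\bar2\bar3\bar1&\bar2\bar1\bar3&1\bar2\bar3\\
\exc_W&1&2&2&2&2&3
\end{array}
\]
The distribution $z+4z^2+z^3$ agrees with that of excedances on the $4$-cycles of $\frakS_4\cong D_3$.
\end{example}

\section{Simultaneous eigenbases}\label{s:bases}

We keep the setting of Section~\ref{s:cox} and put $L_\X=\sum_{\Y>\X}\Pi(\z_\Y)$. Consider a family $\{b_w\}_{w\in W}$ with $b_w\in\Xi_{\exc_W(w)}(\z_{\supp(w)})$. We call it \textbf{adapted at $\X$} if the $b_w$ with $\supp(w)=\X$ are linearly independent modulo $L_\X$.

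\begin{lemma}\label{l:adapted}
Suppose the family is adapted at every flat $\Y\ge\X$.
\begin{enumerate}
\item The $b_w$ with $\supp(w)\ge\X$ form a basis of $\Pi(\z_\X)$.
\item For every Eulerian family, the $b_w\cdot\tE_\X$ with $\supp(w)=\X$ and $\exc_W(w)=r$ form a basis of $\Xi_r(\z)\cdot\tE_\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both families have the right size, by Theorem~\ref{t:cox} and \eqref{eq:eta}. Suppose $\sum_{\Y\ge\X}x_\Y=0$, where $x_\Y$ is a combination of the $b_w$ with $\supp(w)=\Y$. If some combination is nontrivial, take a minimal such $\Y$ and apply $\tH_F$ with $\supp(F)=\Y$. By \eqref{eq:act}, this fixes $x_\Y$ and sends the other terms into $L_\Y$, a contradiction. This proves (1). For (2), note that \eqref{eq:act} gives $x\cdot\tE_\X-x\in L_\X$ for all $x\in\Pi(\z_\X)$.
\end{proof}

\subsection{An eigenbasis for every Coxeter group}

Fix a flat $\X$ and regard $\arr_\X$ as an essential arrangement in $\X^\perp$. Its rays $\rho$ index the facets of the simple polytope $\z_\X$. For a set $J$ of rays, let $\z_\X^J$ be obtained by moving the corresponding facets outward by $\varepsilon$. We fix $\varepsilon>0$ so small that the normal fan never changes. Put $\xi_\rho=\log[\z_\X^{\{\rho\}}]-\log[\z_\X]$. Comparing support functions gives
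\begin{equation}\label{eq:push}
\log[\z_\X^J]=\log[\z_\X]+\sum_{\rho\in J}\xi_\rho.
\end{equation}

For $w$ with $\supp(w)=\X$, let $C_w=\Phi(w)_\X\cap\X^\perp$. By Lemmas~\ref{l:loc}, \ref{l:foata} and~\ref{l:des}, these chambers are distinct, $C_w$ has $\exc_W(w)$ descents, and $\ip{v-p_\X}{\cdot}\le0$ on $C_w$. Let $G_w$ be the face of $C_w$ cut out by its descent walls, and $R_w$ the face cut out by its other walls. Then $R_w$ has $\exc_W(w)$ rays. Define
\[
b_w=\prod_{\rho\text{ ray of }R_w}\xi_\rho.
\]
Monomials of this kind are familiar from the bases of face rings given by shellings~\cite{KK}.

\begin{theorem}\label{t:basis}
For every finite reflection group and every Eulerian family, the elements $b_w\cdot\tE_\X$ with $\supp(w)=\X$ and $\exc_W(w)=r$ form a basis of $\Xi_r(\z)\cdot\tE_\X$.
\end{theorem}

\begin{proof}
We first prove three claims about the elements $w$ with $\supp(w)=\X$. Let $u\in\X^\perp$.

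(a) \emph{If $\partial_ub_w\ne0$, then some chamber of $\arr_\X$ contains both $u$ and $R_w$.} Otherwise a hyperplane of $\arr_\X$ strictly separates $u$ from the relative interior of $R_w$, and hence from one of its rays $\rho$. The face $(\z_\X)_u$ is then disjoint from the facet of $\rho$, so it does not change when that facet moves. Thus $\partial_u\xi_\rho=0$.

(b) \emph{If $\ip{v-p_\X}{u}>0$, then $\partial_ub_w=0$.} The chambers containing $R_w$ are the $gC_w$, with $g$ in the group generated by the reflections in the non-descent walls of $C_w$. For $x\in C_w$, the vector $x-gx$ is a nonnegative combination of the inward normals of those walls. These normals pair positively with $v-p_\X$. Hence $\ip{v-p_\X}{gx}\le\ip{v-p_\X}{x}\le0$, and (a) applies.

(c) \emph{The $b_w$ are linearly independent.} Let $u$ be in the relative interior of $G_w$. Among the chambers containing $R_{w'}$, the chamber $C_{w'}$ is the least in the weak order. Among those containing $G_w$, the chamber $C_w$ is the greatest. So (a) gives $\partial_ub_{w'}=0$ unless $C_{w'}\le C_w$. By triangularity, it suffices to show that $\partial_ub_w\ne0$.

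Let $r=\exc_W(w)$, let $J$ range over the sets of rays of $R_w$, and put $\f^J=(\z_\X^J)_u$. These $r$-dimensional polytopes arise from $\f=\f^\emptyset$ by moving some of the $r$ facets through one vertex. Since $\Pi(\f)$ vanishes above degree $r$, equation \eqref{eq:push} gives
\[
\sum_J(-1)^{r-|J|}[\f^J]=[\f]\prod_\rho\big(\exp(\partial_u\xi_\rho)-1\big)=\partial_ub_w.
\]
By inclusion--exclusion, the $r$-dimensional volume of the left side is the volume of the part of the largest $\f^J$ lying beyond all $r$ original facets. This is positive, which proves (c).

We now show by downward induction on $\X$ that the family is adapted at $\X$. Suppose a nontrivial combination $x$ of the $b_w$ with $\supp(w)=\X$ lies in $L_\X$. Then $x\ne0$ by (c). By induction and Lemma~\ref{l:adapted}(1), $x=\sum_{\Y>\X}x_\Y$, where $x_\Y$ is a combination of the $b_w$ with $\supp(w)=\Y$. Take $\Y$ minimal with $x_\Y\ne0$. The face $F$ with $p_\Y$ in its relative interior has support $\Y$. On $\Pi(\z_\X)$, the element $\tH_F$ acts as $\partial_u$ with $u=p_\Y-p_\X$, and $\ip{v-p_\X}{u}=\|u\|^2>0$. So $x\cdot\tH_F=0$ by (b). Then \eqref{eq:act} gives $x_\Y\in L_\Y$, against the induction hypothesis. Lemma~\ref{l:adapted}(2) completes the proof.
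\end{proof}

\subsection{The eigenbasis indexed by increasing forests}

Now let $W=\frakS_d$, with $v$ as in Proposition~\ref{p:classical}, so that $\exc_W=\exc$. Flats are set partitions of $[d]$. Write $\pi_S$ for the permutahedron in $\RR^S$ and $\Delta_S=\Conv\{e_i:i\in S\}$. By \cite[Section 4.3]{Bas}, multiplication gives an isomorphism
\begin{equation}\label{eq:tensor}
\bigotimes_{S\in\X}\Pi(\pi_S)\cong\Pi(\z_\X).
\end{equation}

A rooted forest on a set of integers is \textbf{increasing} if every child exceeds its parent. A \emph{leaf} is a childless vertex that is not a root. For such a forest $T$, put
\[
m_T=\prod_{\ell\text{ leaf of }T}\log[\Delta_{J(\ell)}],
\]
where $J(\ell)$ is the vertex set of the path from $\ell$ to its root. For a different monomial basis in these generators, see~\cite{BES}. In \cite[Section 5.4]{Bas} there is a bijection $\sigma\mapsto T(\sigma)$ from $\frakS_d$ to the increasing forests on $[d]$, such that the components of $T(\sigma)$ are the blocks of $\supp(\sigma)$ and $T(\sigma)$ has $\exc(\sigma)$ leaves. Set
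\[
x_\sigma=m_{T(\sigma)}\cdot\tE_{\supp(\sigma)}.
\]
Conjecture 5.7 of~\cite{Bas} is the following statement for the Eulerian family of the Adams element. The proof applies to every Eulerian family.

\begin{theorem}\label{t:forest}
For all $d$, $\X$ and $r$, the elements $x_\sigma$ with $\sigma\in\frakS_d$, $\supp(\sigma)=\X$ and $\exc(\sigma)=r$ form a basis of $\Xi_r(\pi_d)\cdot\tE_\X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:adapted}, it suffices to show that $\{m_{T(\sigma)}\}$ is adapted at every flat. We use induction on $d$, the case $d=1$ being trivial. By Lemma~\ref{l:adapted}(1), we may assume that the monomials of the forests on $S$ form a basis of $\Pi(\pi_S)$ whenever $|S|<d$. Then \eqref{eq:tensor} shows, for every $\X\ne\bot$, that the forests whose components refine $\X$ give a basis of $\Pi(\z_\X)$. So the family is adapted at every $\X\ne\bot$.

It remains to show that the monomials of the trees on $[d]$ are independent modulo $L_\bot$. Let $E=\{2,\dots,d\}$. For $A\subseteq E$, let $\cT_A$ be the set of the $|A|!$ increasing trees on $A\cup\{1\}$.

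\emph{Step 1: the $m_T$ with $T\in\bigcup_A\cT_A$ are linearly independent.} Let $P(T)$ be the set of leaves of $T$ adjacent to the root $1$. Given a nontrivial relation, choose $P$ minimal under inclusion among the sets $P(T)$ that occur. Apply $\partial_u$, where $u$ is the indicator vector of $E\setminus P$.

If $T$ occurs and $P(T)\ne P$, there is some $i\in P(T)\setminus P$. The factor $\log[\Delta_{\{1,i\}}]$ of $m_T$ is then sent to the log-class of a point, which is $0$. If $P(T)=P$, the path from a leaf outside $P$ avoids $P$, and $\partial_u$ removes the vertex $1$ from its simplex. Hence
\[
\partial_um_T=\Big(\prod_{i\in P}\log[\Delta_{\{1,i\}}]\Big)\,m_{T'}.
\]
Here $T'$ is the forest on $E\setminus P$ obtained by deleting $1$ and $P$ from $T$ and adding the missing vertices as isolated roots. We recover $T$ by attaching to $1$ the elements of $P$ and the roots of the non-singleton components of $T'$. So the $T'$ are distinct, and the $m_{T'}$ are independent by induction. The first factor is a nonzero element of $\Pi(\pi_{P\cup\{1\}})$, since its segments have independent directions \cite[Example 2.2]{Bas}. The relation therefore contradicts~\eqref{eq:tensor}.

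\emph{Step 2: stellohedra.} Consider the stellohedron $\st_A=\sum_{S\subseteq A}\Delta_{S\cup\{1\}}$ of~\cite{PRW}. Its maximal normal cones are indexed by the sequences $a_1,\dots,a_k$ of distinct elements of $A$, with $k\ge0$, and are given by
\[
x_{a_1}\ge\dots\ge x_{a_k}\ge x_1,\qquad x_1\ge x_j\ \text{ for the other }j\in A.
\]
So $\st_A$ is simple, and $\dim\Pi(\st_A)=\sum_{A'\subseteq A}|A'|!$. This algebra contains $m_T$ for all $T\in\cT_{A'}$ with $A'\subseteq A$. By Step 1, these monomials are a basis of it. Consequently, the $m_T$ with $T\in\cT_E$ are linearly independent modulo
\[
U=\sum_{A\subsetneq E}\Pi(\st_A)\subseteq\Pi(\st_E).
\]

\emph{Step 3: $\Pi(\st_E)\cap L_\bot\subseteq U$.} For $A\subsetneq E$, let $F_A$ be the face that has the indicator vector of $A\cup\{1\}$ in its relative interior. Put $\theta=\prod_{A\subsetneq E}(\tH_O-\tH_{F_A})$, in any order. The supports of the $F_A$ are all the partitions with two blocks, so $L_\bot=\sum_A\Pi(\z_{\supp(F_A)})$. By \eqref{eq:act}, each summand is a submodule annihilated by one factor of $\theta$. Thus $L_\bot\cdot\theta=0$.

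On the other hand, the face of $\st_E$ in the direction of $F_A$ is a dilate of $\st_A$, so $\Pi(\st_E)\cdot\tH_{F_A}\subseteq U$. Expanding $\theta$ gives $x-x\cdot\theta\in U$ for every $x\in\Pi(\st_E)$. This proves Step 3. Steps 2 and 3 show that the family is adapted at $\bot$.
\end{proof}

\section{A basis for type D generalized permutahedra}\label{s:D}

Let $d\ge2$. A \textbf{type D generalized permutahedron} is a polytope in $\RR^d$ whose edges are parallel to vectors $e_i\pm e_j$ with $i\ne j$. A family of them is a \textbf{signed Minkowski basis} if the support function of each such polytope is a unique linear combination of the support functions of the family.

A subset $S\subset[\pm d]$ is \emph{involution-exclusive} if it contains no pair $i,\bar i$. As in~\cite{Bas}, a nonempty such set is \textbf{special} if its entry of smallest absolute value is positive. Put $\Delta_S=\Conv\{e_i:i\in S\}$, and for $T\subseteq K\subseteq[d]$ put
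\[
\q_{K,T}=\Conv\big(\{e_i:i\in K\}\cup\{-e_i:i\in T\}\big).
\]
If $|T|\ge2$, no segment $[-e_i,e_i]$ is an edge of $\q_{K,T}$, since any two of these segments share their midpoint. So $\q_{K,T}$ is then a type D generalized permutahedron, and so is each $\Delta_S$ with $S$ involution-exclusive.

\begin{theorem}\label{t:D}
The simplices $\Delta_S$ with $S$ special and the polytopes $\q_{K,T}$ with $|T|\ge3$ odd form a signed Minkowski basis for type D generalized permutahedra in $\RR^d$. Exactly $2^{d-1}-d$ of them are full-dimensional, and no generating family has fewer full-dimensional members.
\end{theorem}

\begin{proof}
There are $(3^d-1)/2$ special sets and $(3^d-1)/2-d2^{d-1}$ pairs $(K,T)$. The rays of the type D arrangement are spanned by the nonzero vectors of $\{0,\pm1\}^d$ that do not have exactly one zero entry. There are $3^d-1-d2^{d-1}$ of them. The arrangement is simplicial, so this is the dimension of the span of the support functions. For the first assertion it thus suffices to prove linear independence.

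For $i\in[\pm d]$, let $a_i(x,s)$ be the indicator of $x_i\le s$, where $x\in\RR^d$ and $s>0$. Let $M$ be the span of the products $a_S=\prod_{i\in S}a_i$ over involution-exclusive $S$, including $a_\emptyset=1$. For $g\in M$ define
\[
\Lambda(g)(x)=\int_0^\infty\big(g(x,\infty)-g(x,s)\big)\,ds.
\]
Then $\Lambda(a_S)=\max(0,\max_{i\in S}x_i)$. For nonempty $S$, these functions are linearly independent by \cite[Theorem 6.11]{Bas}; see also \cite[Theorem A]{EFLS}. Hence $\dim M=3^d$, and the kernel of $\Lambda$ consists of the constants.

Put $c_i=a_ia_{\bar i}=a_i+a_{\bar i}-1$ and $o_i=a_i-c_i/2$. Then $o_{\bar i}=1-o_i$ and $1-a_{\bar i}=o_i-c_i/2$. The products $o_{K\setminus T}\,c_T$ with $T\subseteq K\subseteq[d]$ form another basis of $M$. Since $\Lambda\big(\prod_{i\in S}(1-a_{\bar i})\big)=\min(0,\max_{i\in S}x_i)$, the support functions of $\q_{K,T}$ and $\Delta_S$ are the images under $\Lambda$ of
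\[
c_T\prod_{i\in K\setminus T}\Big(o_i+\frac{c_i}2\Big)
\qquad\text{and}\qquad
\prod_{i\in S}\Big(o_i+\frac{c_i}2\Big)+\prod_{i\in S}\Big(o_i-\frac{c_i}2\Big).
\]
The first expression is $o_{K\setminus T}\,c_T$ plus terms with the same $K$ and larger $T$. For the second, write $S=\{\epsilon_ii:i\in K\}$ with signs $\epsilon_i$, and put $\epsilon_T=\prod_{i\in T}\epsilon_i$. Up to terms with smaller $K$, it equals
\[
2\epsilon_K\sum_{T\subseteq K,\ |T|\text{ even}}2^{-|T|}\,\epsilon_T\;o_{K\setminus T}\,c_T.
\]
Suppose a nontrivial combination of these expressions is constant, and take a maximal $K$ that occurs. If some $\q_{K,T}$ occurs, take $T$ minimal. As $|T|$ is odd, the term $o_{K\setminus T}\,c_T$ cannot cancel. So only simplices occur for this $K$. But the matrix $(\epsilon_T)$, over special sign vectors $\epsilon$ and even sets $T$, is the character table of $\{\pm1\}^K/\{\pm1\}$, which is invertible. This contradiction proves the first assertion.

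The full-dimensional members are the $2^{d-1}-d$ polytopes $\q_{[d],T}$. The $d$ points $\Delta_{\{i\}}$ account for the linear functions, so the log-classes of the other members form a basis of $\Xi_1(\z)$. A generalized permutahedron that is not full-dimensional is a deformation of some $\z_\X$ with $\X\ne\bot$. We claim that $\Xi_1(\z_\X)$ is spanned by members that are not full-dimensional.

The zonotope $\z_\X$ is a product of at most one type D zonotope, on fewer than $d$ coordinates, and of type A zonotopes on involution-exclusive sets $S$. The space $\Xi_1(\z_\X)$ is the direct sum of the degree one parts of the factors. The first assertion handles the type D factor. For a type A factor, each $S'\subseteq S$ with $|S'|\ge2$ contributes one member, $\Delta_{S'}$ or $-\Delta_{S'}$, which is a deformation of that factor. This gives $2^{|S|}-|S|-1$ independent classes, which is the dimension of the degree one part. The claim follows.

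Hence the log-classes of all generalized permutahedra that are not full-dimensional span a subspace of codimension $2^{d-1}-d$ in $\Xi_1(\z)$. This gives the lower bound.
\end{proof}

\section{Final remarks and questions}\label{s:final}

\subsection*{1} The statistic $\exc_W$ depends on $v$, although its joint distribution with the fixed space does not. Some choice beyond the Coxeter system is unavoidable. The diagram automorphism of $\frakS_3$ exchanges the two $3$-cycles, and any statistic satisfying Theorem~\ref{t:cox} must give them the values $1$ and $2$. In type B, our statistic has the same joint distribution as the statistic $\exc_B$ of~\cite{Bas}, but it is a different function: for $w=-1$ in $B_2$ we have $\exc_W(w)=2$ and $\exc_B(w)=1$.

\subsection*{2} Theorem~\ref{t:simp} holds for all simplicial arrangements, but we have constructed eigenbases only for reflection arrangements. Is there an explicit eigenbasis indexed by shard intersections in general?

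\subsection*{3} The basis $\{b_w\}$ shows that, when $\bot=\{0\}$, the least number of full-dimensional polytopes in a family of signed Minkowski generators is the number of $w$ with $\supp(w)=\bot$ and $\exc_W(w)=1$. We do not know families in the exceptional types that attain this minimum and are as simple as that of Theorem~\ref{t:D}.

\end{document}
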